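\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{\textbf{Power Laws for Reflected Modulated Branching Processes:\\ Optimal Conditions and Perpetuity Duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population that reproduces in a fluctuating environment and is kept above a fixed barrier tends to have a power law size. Jelenkovi\'c and Tan proved this for stationary ergodic environments under polynomial G\"artner-Ellis conditions and uniform exponential moments of the offspring. They suggested that a moment of order larger than the power law exponent might suffice.

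We find the necessary and sufficient condition on the offspring laws for their theorem to hold in all such environments. When the means are bounded away from zero and infinity, it is boundedness of the moments of every order \emph{below} the exponent if the exponent exceeds one, and uniform integrability if the exponent is less than one. The suggested relaxation is therefore correct exactly when the moment has order greater than one. We then remove the G\"artner-Ellis conditions. For nondegenerate offspring with enough moments, in every stable stationary environment, the population has a power law if and only if the perpetuity of the offspring means has one, with the same exponent. Regularly varying tails agree up to one logarithmic factor, and this is sharp. The duality with queues can fail in this generality.

\medskip\noindent\textbf{Keywords:} Modulated branching processes, reflective barriers, power laws, perpetuities, queueing duality, polynomial G\"artner-Ellis conditions.
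\end{abstract}

\section{Introduction}

Cities, firms and biological populations grow through the replication of many units, at rates set by outside conditions, and they seldom shrink below some minimal size. Jelenkovi\'c and Tan \cite{JT} introduced reflected modulated branching processes to explain why such objects have power law sizes. Their main theorem states that the stationary population $\Lambda$ has the same tail exponent as the reflected multiplicative process $M$, in which each offspring number is replaced by its mean. Since $\log M$ is the waiting time in a queue \cite{Goldie}, the exponent is then supplied by the theorem of Glynn and Whitt \cite{GW}. The environment may be strongly dependent, but it must satisfy G\"artner-Ellis conditions. The offspring laws must have means bounded away from zero and uniform exponential moments.

Sharper results are available for i.i.d.\ environments. They go back to Kesten, Kozlov and Spitzer \cite{KKS} and include Afanasyev's theorem on the maximum of a subcritical process \cite{Af} and the large deviation estimates of Buraczewski and Dyszewski \cite{BD}. Closest to our problem, Basrak and Kevei \cite{BK} obtain the exact power tail of the stationary process with immigration under polynomial moment conditions; see \cite{FKP,Kevei} for other regimes. The renewal and change of measure arguments in these papers rely on independence. Roitershtein \cite{Ro} proves laws of large numbers and central limit theorems in more general environments. For the tail of $\Lambda$ in a general dependent environment, we know of no improvement on \cite{JT}.

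This paper determines how far each hypothesis of \cite{JT} can be weakened. Theorem~\ref{th:opt} characterizes the offspring laws for which the conclusion holds in every G\"artner-Ellis environment. In particular, it settles the question in Remark~7 of \cite{JT}. Theorem~\ref{th:perp} assumes only that the environment is stationary and stable. It shows that the tail of $\Lambda$ is governed by the \emph{sum} $R$ of the backward products of the means, rather than by their \emph{maximum} $M$. The G\"artner-Ellis conditions hide this distinction because they give $R$ and $M$ the same exponent. Without them, $\Lambda$ can have a power law while $M\equiv1$.

Our estimates are made conditionally on the environment. The survival bound that we use follows the generating function method of Agresti \cite{Ag} and Kersting \cite{Ke}. The decomposition at the last visit to the barrier is classical for the processes of Foster \cite{Fo} and Pakes \cite{Pa}, in which immigration occurs only at zero.

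Section~\ref{s:model} describes the model and Section~\ref{s:main} states the main results. Section~\ref{s:rel} discusses independent environments and examples showing sharpness. The longer proofs are deferred to Section~\ref{s:proofs}.

\section{Reflected Modulated Branching Processes}\label{s:model}

Let $\{J_n\}_{n\in\mathbb Z}$ be a stationary sequence of positive integers, called the environment. Let $\{B^i_n(j)\}$ be independent nonnegative integer variables, independent of the environment, with $B^i_n(j)$ distributed as $B(j)$ and $0<\mu(j)=\E B(j)<\infty$. We write $\P_J$ and $\E_J$ for probability and expectation given the environment. The letter $C$ denotes constants that may change from line to line.

\begin{definition}
For an integer barrier $l\ge1$, the reflected modulated branching process is
\begin{equation}\label{eq:rec}
\Lambda_{n+1}=\max\Big(\sum_{i=1}^{\Lambda_n}B_n^i(J_n),\ l\Big).
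\end{equation}
\end{definition}

It is convenient to count time backwards. Put $\mu_n=\mu(J_{-n})$, and let $\xi_n$ be a generic offspring number at time $-n$. With $\Pi_0=1$, define
\[
\Pi_n=\mu_1\cdots\mu_n,\qquad M=\sup_{n\ge0}\Pi_n,\qquad R_n=\sum_{k=0}^n\Pi_k,\qquad R=\sum_{k\ge0}\Pi_k .
\]
The environment is \emph{stable} if the perpetuity $R$ is a.s.\ finite. This holds if it is ergodic and $\E\log\mu_1<0$. The perpetuity seen from time $-n$ is $R^{(n)}=\Pi_n^{-1}\sum_{k\ge n}\Pi_k$, and it has the same law as $R$.

Let $Z_n$ be the number of descendants at time $0$ of one individual alive at time $-n$, without reflection, so that $\E_JZ_n=\Pi_n$. Let $\Lambda^{(N)}$ be the value at time $0$ of \eqref{eq:rec} started from $l$ at time $-N$. The maps $k\mapsto\sum_{i\le k}B_n^i(J_n)$ are monotone. Hence $\Lambda^{(N)}$ is the maximum, over $0\le n\le N$, of the unreflected processes started from $l$ at time $-n$; compare \cite[Lemma 2]{JT}. It increases to the stationary population $\Lambda$, and
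\begin{equation}\label{eq:basic}
\E_J\Lambda\le lR,\qquad \P_J[\Lambda\ne\Lambda^{(N)}]\le l\sum_{n>N}\Pi_n,\qquad \P_J[\Lambda>x]\ge\P_J[Z_n>x].
\end{equation}
Moreover, $\Lambda$ is nondecreasing in $l$ and in the offspring variables.

\subsection{Reflected Multiplicative Processes and Queueing Duality}

We say that $X$ \emph{has exponent} $\alpha$ if $\log\P[X>x]/\log x\to-\alpha$ as $x\to\infty$.

\begin{definition}
A stationary ergodic environment satisfies $\mathrm{GE}(\alpha^*)$, the polynomial G\"artner-Ellis conditions at $\alpha^*>0$, if
\begin{enumerate}
\item[1)] $n^{-1}\log\E\Pi_n^s\to\Psi(s)$ for $s$ in a neighborhood of $\alpha^*$;
\item[2)] $\Psi$ is finite and differentiable near $\alpha^*$, with $\Psi(\alpha^*)=0$ and $\Psi'(\alpha^*)>0$;
\item[3)] for some $\epsilon>0$, $\E\Pi_n^{\alpha^*+\epsilon}<\infty$ for all $n$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{GW}; Theorems 1 and 3 of \cite{JT}]\label{th:JT}
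Under $\mathrm{GE}(\alpha^*)$, $M$ has exponent $\alpha^*$. If also $\inf_j\mu(j)>0$ and $\sup_j\E e^{\theta|B(j)-\mu(j)|}<\infty$ for some $\theta>0$, then $\Lambda$ has exponent $\alpha^*$.
\end{theorem}

We use only the first assertion. Since $\Psi$ is negative just below $\alpha^*$, Lyapunov's inequality shows that for each $0<s<\alpha^*$ there is $\gamma>0$ with
\begin{equation}\label{eq:mom}
\E\Pi_n^s\le Ce^{-\gamma n},\qquad\text{and therefore}\qquad \E R^s<\infty .
\end{equation}

\section{Main Results}\label{s:main}

For $p>1$ and $T>0$ put
\[
w(j)=\mu(j)+\frac1{\mu(j)},\qquad
b_p(j)=\frac{\E B(j)^p}{\mu(j)+\mu(j)^p},\qquad
\rho_j(T)=\frac{\E[B(j);\,B(j)\le T(1+\mu(j))]}{\mu(j)} .
\]
Thus $w(j)\ge2$, and $\rho_j(T)$ is the share of the mean carried by litters of moderate size. Jensen's inequality for the size-biased law of $B(j)$ gives
\begin{equation}\label{eq:interp}
b_q(j)\le b_p(j)^{(q-1)/(p-1)}\le\max(1,b_p(j)),\qquad 1<q\le p .
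\end{equation}

\begin{definition}
The offspring laws satisfy $\mathrm H(\alpha)$ if the following holds.
\begin{itemize}
\item For $\alpha>1$: $\sup_j b_p(j)w(j)^{-\epsilon}<\infty$ for all $1<p<\alpha$ and $\epsilon>0$.
\item For $\alpha\le1$: for each $\epsilon>0$ there is $K$ such that $\rho_j(Kw(j)^\epsilon)\ge w(j)^{-\epsilon}$ for all $j$.
\end{itemize}
\end{definition}

If the means are bounded away from $0$ and $\infty$, these conditions say, respectively, that $\sup_j\E B(j)^p<\infty$ for all $p<\alpha$, and that $\{B(j)\}$ is uniformly integrable.

\begin{theorem}\label{th:opt}
Fix $l$ and a family of offspring laws that contains a mean greater than $1$ and a mean less than $1$. Let $\alpha>0$, and if $\alpha\le1$ assume that $\inf_j\mu(j)>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mathrm H(\alpha)$ holds.
\item[(b)] For every $\alpha^*\le\alpha$, $\Lambda$ has exponent $\alpha^*$ in every environment satisfying $\mathrm{GE}(\alpha^*)$.
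\end{enumerate}
If $\alpha\ne1$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\Lambda$ has exponent $\alpha$ in every environment satisfying $\mathrm{GE}(\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Without means on both sides of $1$, no environment satisfies $\mathrm{GE}$. The assumption $\inf_j\mu(j)>0$ is made throughout the main results of \cite{JT}. We do not characterize the case in which $\alpha\le1$ and this assumption fails, although $\mathrm H(\alpha')$ for any $\alpha'>1$ remains sufficient there. The exception for $\alpha=1$ in (c) is real. If every $B(j)$ has a tail of order $1/(x\log^2x)$, then $\Lambda\ge B^1_{-1}(J_{-1})$ and \eqref{eq:basic}--\eqref{eq:mom} give (c), whether or not $\mathrm H(1)$ holds.
\end{remark}

\begin{corollary}\label{cor:conj}
Under $\mathrm{GE}(\alpha^*)$, $\Lambda$ has exponent $\alpha^*$ in each of the following cases:
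\begin{enumerate}
\item[(i)] $\alpha^*>1$, $\inf_j\mu(j)>0$, and $\sup_j\E|B(j)-\mu(j)|^p<\infty$ for all $1<p<\alpha^*$;
\item[(ii)] $\alpha^*\le1$, $\inf_j\mu(j)>0$, and $\{B(j)/\mu(j)\}$ is uniformly integrable;
\item[(iii)] $\sup_j\E|B(j)-\mu(j)|^p<\infty$ for all $p>1$, with no restriction on the means.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $b_p$ is bounded. In (ii), choose $K$ with $\rho_j(K)\ge2^{-\epsilon}$ for all $j$. In (iii), $b_p$ is bounded on $\{\mu\ge1\}$. On $\{\mu<1\}$, H\"older's inequality with $p=1-\epsilon+\epsilon q$ gives $\E B^p\le\mu^{1-\epsilon}(\E B^q)^\epsilon\le C\mu^{1-\epsilon}$. So $\mathrm H(\alpha)$ holds for every $\alpha>1$.
\end{proof}

\begin{remark}
Remark 7 of \cite{JT} suggests replacing the exponential moments in Theorem~\ref{th:JT} by $\sup_j\E|B(j)-\mu(j)|^p<\infty$ with $p>\alpha^*$. By (i) and (ii), this is correct whenever $p>1$, and hence always when $\alpha^*\ge1$. It is false when $\alpha^*<p\le1$. Indeed, let $B(1)$ be Bernoulli with mean $1/2$, and for $j\ge2$ let $B(j)$ equal $j$ with probability $2/j$ and $0$ otherwise. Then $\E|B(j)-\mu(j)|\le4$, but $\rho_j(T)=0$ for $j>3T$, so (c) fails for every $\alpha<1$.

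By (iii), the assumption $\inf_j\mu(j)>0$ can be deleted from Theorem~\ref{th:JT}. It cannot be deleted from (i), even if a moment of arbitrarily high fixed order $q$ is bounded. Take $B(1)\equiv2$, and for $j\ge2$ let $B(j)$ equal $j$ with probability $j^{-q}$ and $0$ otherwise. Then $\mathrm H(\alpha)$ fails for every $\alpha>1$.
\end{remark}

The second main result needs neither large deviation conditions nor ergodicity.

\begin{theorem}\label{th:perp}
Suppose that $\sup_jb_p(j)\le b$ for some $p\ge2$ and $1\le b<\infty$, and that $\eta=\inf_j\P[B(j)\ne1]>0$. There is $C=C(p,b,\eta,l)$ such that, in every stable stationary environment and for all $x\ge1$,
\begin{equation}\label{eq:two}
\P[\Lambda>x]\le C\,\E\min\big(1,(R/x)^p\big),\qquad
\P[R>Cx]\le C\,\E[\log\Lambda;\,\Lambda>x].
\end{equation}
Consequently, for $0<\alpha<p$:
\begin{enumerate}
\item[(i)] $\Lambda$ has exponent $\alpha$ if and only if $R$ has exponent $\alpha$.
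\item[(ii)] If $\P[R>x]$ is regularly varying with index $-\alpha$, then for some $C'$ and all large $x$,
\[
\frac{\P[R>x]}{C'\log x}\le\P[\Lambda>x]\le C'\,\P[R>x].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Under these hypotheses, suppose that $M$ has exponent $\alpha<p$. Then the queueing duality of Theorem~\ref{th:JT} holds if and only if $\E R^s<\infty$ for all $0<s<\alpha$, since $R\ge M$. This is the exact replacement for the G\"artner-Ellis conditions. The hypotheses hold for every $p$ when the offspring laws are Poisson or geometric on $\{0,1,\dots\}$, with arbitrary means.
\end{remark}

\section{Discussion of Related Models}\label{s:rel}

\subsection{Independent Environments}

The uniformity in $j$ in Theorem~\ref{th:opt} comes from allowing all environments. For one given i.i.d.\ environment, the criterion involves only the averaged offspring law.

\begin{corollary}\label{cor:iid}
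Let $\{J_n\}$ be i.i.d., with $\mu_1$ nonconstant and $\E\mu_1^\alpha=1$ for some $\alpha>0$. Then $\Lambda$ has exponent $\alpha$ if and only if $\E B(J_0)^p<\infty$ for all $0<p<\alpha$. For $\alpha\le1$ this condition always holds.
\end{corollary}

\begin{proof}
Necessity follows from $\Lambda\ge B^1_{-1}(J_{-1})$. For $0<p<\alpha$ we have $\E\mu_1^p<1$. If $p\le1$, Jensen's inequality gives $\E B(J_0)^p<\infty$ and $\E\Lambda^p\le l^p\E R^p<\infty$. If $p>1$, let $S_k=\sum_{i\le k}B_0^i(J_0)$. Then $S_k/k\to\mu(J_0)$ in $L^p$, so $\E\max(S_k,l)^p\le rk^p+C$ for some $r<1$. Iterating gives $\E\Lambda^p<\infty$, as in the corresponding result for immigration \cite[Lemma 1]{BK}. This proves the upper bound on the tail.

For the lower bound, fix $\beta>\alpha$, so that $\E\mu_1^\beta>1$, and replace $B(j)$ by $\min(B(j),K)$. For large $K$, the function $s\mapsto\log\E\mu_1^s$ of the new model is smooth and convex on $(0,\infty)$, negative at $\alpha/2$ and positive at $\beta$. So this model satisfies $\mathrm{GE}(\alpha_K)$ for some $\alpha_K<\beta$, and it has $b_p\le K^{p-1}$ for all $p$. Apply Theorem~\ref{th:opt} and monotonicity, and let $\beta\downarrow\alpha$.
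\end{proof}

\subsection{Power Laws without Expansion}

Theorem 4 of \cite{JT} excludes power laws when $\sup_j\mu(j)<1$ and the exponential moments are bounded. The situation is different when $\sup_j\mu(j)=1$.

\begin{example}\label{ex}
Let $l=1$ and $\alpha>0$. Let $J_n=2$ at the points of a stationary renewal process whose gaps satisfy $\P[G\ge n]=n^{-\alpha-1}$, and let $J_n=1$ elsewhere. Take $\mu(1)=1$ and let $B(2)$ be Poisson with mean $1/2$. Then $M\equiv1$, while $\P[R>x]\sim Cx^{-\alpha}$.
\begin{enumerate}
\item[(a)] If $B(1)$ is Poisson, then $\Lambda$ has exponent $\alpha$. For $1<\alpha<2$ we have $\P[\Lambda>x]\asymp x^{-\alpha}/\log x$, so the logarithm in Theorem~\ref{th:perp}(ii) is needed.
\item[(b)] If $B(1)$ has generating function $s+\frac12(1-s)^{1+\beta}$ with $0<\beta<1$, and $\alpha<1$, then $\P[\Lambda>x]=O(x^{-\alpha-(1-\alpha)(1-\beta)})$. This law has all moments of order less than $1+\beta$, so Theorem~\ref{th:perp} fails for every $p<2$.
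\item[(c)] If $B(1)\equiv1$, then $\P[\Lambda>x]=O(1/x)$. Taking $\alpha<1$ shows that the condition $\eta>0$ cannot be dropped.
\end{enumerate}
\end{example}

The upper bound in Theorem~\ref{th:perp}(ii) is attained whenever $\P[M>x]\asymp\P[R>x]\asymp x^{-\alpha}$, as in the i.i.d.\ setting of \cite{Goldie}. These claims are verified in Subsection~\ref{ss:ex}.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:opt}}

We prove (a)$\Rightarrow$(b) through an upper and a lower bound, and then (c)$\Rightarrow$(a) for $\alpha\ne1$. This suffices, because (b) implies (c) and $\mathrm H(1)$ is the same condition as $\mathrm H(1/2)$.

\subsubsection{Upper Bound}

The first lemma confines the relevant history to a window of logarithmic length in which no mean is extreme.

\begin{lemma}\label{l:win}
Assume $\mathrm{GE}(\alpha^*)$. There is $h>0$ such that, with $N=\lceil h\log x\rceil$, the event
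\[
\mathcal G=\Big\{\sum_{n>N}\Pi_n\le x^{-\alpha^*},\ \max_{0\le n\le N}R^{(n)}\le x^2\Big\}
\]
satisfies $\P[\mathcal G^c]=O(x^{-3\alpha^*/2})$. Let $\tau=\min\{n\ge0:\sum_{k>n}\Pi_k\le x^{-\alpha^*}\}$. On $\mathcal G$ we have $\tau\le N$ and $w(J_{-n})\le2x^{\alpha^*+4}$ for $1\le n\le\tau$.
\end{lemma}

\begin{proof}
With $s=\min(1,\alpha^*/2)$, \eqref{eq:mom} shows that the first requirement fails with probability at most $Cx^{\alpha^*s}e^{-\gamma N}$, which is small enough for large $h$. The second fails with probability at most $C(N+1)x^{-2s}$ for every $s<\alpha^*$. On $\mathcal G$, for $1\le n\le\tau$, we have $\mu_n\le R^{(n-1)}\le x^2$ and
\[
x^{-\alpha^*}<\sum_{k\ge n}\Pi_k=\Pi_{n-1}\mu_nR^{(n)}\le x^4\mu_n .\qedhere
\]
\end{proof}

Next we bound the moments in a fixed environment. We use the inequalities of von Bahr and Esseen \cite{vBE} and Burkholder \cite{Bu}: for martingale differences $d_i$ and $p>1$,
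\begin{equation}\label{eq:BR}
\E\Big|\sum_i d_i\Big|^p\le C_p\sum_i\E|d_i|^p+C_p\mathbf 1_{\{p>2\}}\,\E\Big(\sum_i\E[d_i^2\mid\mathcal F_{i-1}]\Big)^{p/2}.
\end{equation}

\begin{lemma}\label{l:mom}
Let $p>1$ and $b\ge1$. If $b_p(J_{-n})\le b$ for $1\le n\le N$, then
\[
\E_J\big(\Lambda^{(N)}\big)^p\le C(p,l)\,b^p\Big(R^p+R\sum_{n=0}^N\Pi_n^{p-1}\Big).
\]
\end{lemma}

\begin{proof}
All norms are taken under $\P_J$. Let $X_n$ be the population at time $-n$, with $X_N=l$. Put $W_n=\Pi_nX_n$ and $y=\|W_0\|_p<\infty$. Write $X_{n-1}=\mu_nX_n+D_n+I_n$, where $D_n$ is a sum of $X_n$ centered offspring variables and $0\le I_n\le l$ is the effect of the barrier. Then
\[
\Lambda^{(N)}=W_0\le lR+\Big|\sum_{n=1}^N\Pi_{n-1}D_n\Big| .
\]
The sequence $W_N,\dots,W_0$ is a submartingale, so $\E_JW_n\le lR$ and $\|W_n\|_p\le y$. By \eqref{eq:interp}, for $1<q\le p$,
\begin{equation}\label{eq:step}
\Pi_{n-1}^qX_n\,\E_J\xi_n^q\le b\,W_n\big(\Pi_{n-1}^{q-1}+\Pi_n^{q-1}\big).
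\end{equation}
Apply \eqref{eq:BR} to the sum over $n$, and again to each $D_n$ given $X_n$. With $V=\sum_n\Pi_{n-1}^2X_n\E_J\xi_n^2$, and using $\sum a_n^{p/2}\le(\sum a_n)^{p/2}$ for $p>2$, we obtain
\[
y^p\le C\Big(R^p+\sum_{n=1}^N\Pi_{n-1}^p\,\E_JX_n\,\E_J\xi_n^p+\mathbf 1_{\{p>2\}}\E_JV^{p/2}\Big).
\]
By \eqref{eq:step} with $q=p$, the middle term is at most $2blR\sum_{n=0}^N\Pi_n^{p-1}$. If $p>2$, then \eqref{eq:step} with $q=2$ and Minkowski's inequality give $\|V\|_{p/2}\le2bRy$. Finally, $C(2bRy)^{p/2}\le y^p/2+C^2(2bR)^p/2$, and $y^p/2$ can be moved to the left.
\end{proof}

\begin{proof}[Proof of the upper bound]
Assume $\mathrm H(\alpha)$ and $\mathrm{GE}(\alpha^*)$ with $\alpha^*\le\alpha$. If $\alpha^*\le1$, then $\E\Lambda^s\le l^s\E R^s<\infty$ for all $s<\alpha^*$, by Jensen's inequality, \eqref{eq:basic} and \eqref{eq:mom}.

If $\alpha^*>1$, fix $1<p<\alpha^*$ and $\epsilon>0$. On $\mathcal G$, condition $\mathrm H(\alpha)$ gives $b_p(J_{-n})\le Cx^\epsilon$ for $1\le n\le\tau$. Since $\tau$ depends only on the environment, Lemma~\ref{l:mom} applies to $\Lambda^{(\tau)}$. Together with \eqref{eq:basic}, it yields
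\[
\P[\Lambda>x]\le\P[\mathcal G^c]+lx^{-\alpha^*}+C(N+2)\,x^{p\epsilon-p}\,\E R^p .
\]
Let $\epsilon\downarrow0$ and $p\uparrow\alpha^*$. In both cases, $\limsup\log\P[\Lambda>x]/\log x\le-\alpha^*$.
\end{proof}

\subsubsection{Lower Bound}

Summing the conditional variances of the successive generations gives the standard bound
\begin{equation}\label{eq:sec}
\E_JZ_n^2\le\Pi_n\Big(\Pi_n+\sum_{k=1}^n\Pi_{k-1}\frac{\E_J\xi_k^2}{\mu_k}\Big).
\end{equation}

\begin{proof}[Proof of the lower bound]
Fix $0<\delta<1$ and put $T=x^\delta$. By Theorem~\ref{th:JT} and Lemma~\ref{l:win}, the event $\mathcal G\cap\{M>x\}$ has probability $x^{-\alpha^*+o(1)}$. On it, $M=\Pi_n$ for some $1\le n\le\tau$. We claim that, uniformly on this event and for large $x$,
\begin{equation}\label{eq:loss}
\varrho:=\prod_{k=1}^n\rho_{J_{-k}}(T)\ge x^{-\delta}.
\end{equation}
If $\alpha>1$, fix $1<p<\alpha$. Markov's inequality gives $1-\rho_j(T)\le2b_p(j)T^{1-p}$. In the window this is at most $x^{-\delta(p-1)+o(1)}$, so $\varrho\to1$. If $\alpha\le1$, then $w(j)\le C\mu(j)$, so $\prod_{k\le n}w(J_{-k})\le C^N\Pi_n\le x^{C_0}$ for a constant $C_0$. Use $\mathrm H(\alpha)$ with $\epsilon$ so small that $\epsilon C_0\le\delta$ and $\epsilon(\alpha^*+4)<\delta$. Then $Kw(J_{-k})^\epsilon\le T$ for large $x$, and \eqref{eq:loss} follows.

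Now delete every litter at time $-k$ that is larger than $T(1+\mu_k)$, for $1\le k\le n$. The resulting variable $Z_n'\le Z_n$ has conditional mean $\varrho\Pi_n$. Its offspring variables satisfy $\E_J(\xi_k')^2\le T(1+\mu_k)\E_J\xi_k'$, and its products of means are at most $\Pi_k$. By \eqref{eq:sec} and the maximality of $\Pi_n$,
\[
\E_J(Z_n')^2\le3T\varrho\,\Pi_nR_n\le3T\varrho\,(N+1)\Pi_n^2 .
\]
The Paley-Zygmund inequality gives
\[
\P_J[\Lambda>x^{1-\delta}/2]\ge\P_J[Z_n'>\varrho\Pi_n/2]\ge\frac{x^{-2\delta}}{12(N+1)} .
\]
Hence $\liminf\log\P[\Lambda>x]/\log x\ge-(\alpha^*+2\delta)/(1-\delta)$. Let $\delta\downarrow0$.
\end{proof}

\subsubsection{Necessity}

We need a flexible supply of G\"artner-Ellis environments. Fix states $+$ and $-$ with $\mu(+)=e^{2c}$ and $\mu(-)=e^{-c'}$, where $c,c'>0$. A \emph{word} $v$ is a finite string of states, $|v|$ is its length, and $\pi(v)$ is the product of its means. Subwords consist of consecutive letters.

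\begin{lemma}\label{l:env}
Let $\alpha,A>0$ and $0<\theta<c$. For each $n\ge1$, let $U_n$ be a random word of length $n$ such that $\P[\pi(U_n)\ge e^{cn-A}]\ge1/2$, and such that every subword $v$ of $U_n$ satisfies
\begin{equation}\label{eq:adm}
\log\pi(v)\le A+cn-\theta(n-|v|).
\end{equation}
Fix an integer $\kappa\ge1+2(A+c)/c'$. Form a block by choosing an index $n$ with probability proportional to $e^{-\alpha cn}$ and writing $U_n$ followed by $\kappa n$ letters $-$. Then the stationary concatenation of i.i.d.\ blocks satisfies $\mathrm{GE}(\alpha)$.

Moreover, let $\nu$ be the index of the block containing time $-1$, and let $v_k$ be the part of its word $U_\nu$ that lies in $[-k,-1]$. Then
\begin{equation}\label{eq:env}
\P[\nu=n]\le Cne^{-\alpha cn},\qquad \Pi_k\le\pi(v_k)e^{-c'(k-|v_k|)/2},\qquad R\le Ce^{c\nu}.
\end{equation}
\end{lemma}

\begin{proof}
The environment is a tower of finite mean height over an i.i.d.\ sequence, so it is ergodic. The first bound in \eqref{eq:env} is length biasing.

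Every terminal segment $v$ of a block has $\pi(v)\le e^{-c'|v|/2}$. This is clear if $v$ lies within the final run of letters $-$. Otherwise
\[
\log\pi(v)\le A+cn-c'\kappa n\le-c'(\kappa+1)n/2\le-c'|v|/2 .
\]
Apart from $v_k$, the interval $[-k,-1]$ consists of such segments and of letters $-$. This proves the second bound. With $\gamma=\min(\theta,c'/2)$, it follows from \eqref{eq:adm} that
\[
\Pi_k\le\exp\big(A+c\nu-\gamma(\nu-|v_k|)-\gamma(k-|v_k|)\big)\le e^{A+c\nu-\gamma|k-\nu|},
\]
which gives the third bound. For $c|s-\alpha|<s\gamma$ and $k\ge1$, it also gives
\[
\E\Pi_k^s\le C\sum_nn\,e^{c(s-\alpha)n-s\gamma|k-n|}\le Cke^{c(s-\alpha)k}.
\]
Conversely, with probability at least $C^{-1}e^{-\alpha ck}$, a block of index $k$ begins at time $-k$ and $\Pi_k\ge e^{ck-A}$. Thus $\Psi(s)=c(s-\alpha)$ near $\alpha$, and conditions 1)--3) hold.
\end{proof}

Below, $\P_J$ also conditions on the division into blocks. Call $\log\pi(v)-c|v|$ the \emph{excess} of a word $v$. To \emph{steer} means to append $+$ when the excess is at most $0$, and $-$ otherwise. These two letters change the excess by $c$ and $-A_0$, where $A_0=c+c'$. Steering therefore keeps the excess in $[-A_0,A_0]$. From outside that interval, it moves the excess towards the interval by at least $c$ per step, without jumping over it. The \emph{plain} word of length $n$ is obtained by steering from the empty word. It meets the requirements of Lemma~\ref{l:env} for any $A\ge2A_0$ and $\theta<c$.

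\begin{proof}[Proof of (c)$\Rightarrow$(a) for $\alpha>1$]
We show that (c) implies
\begin{equation}\label{eq:weak}
\sup_jb_p(j)\,w(j)^{p-\alpha'}<\infty\qquad\text{whenever }1<p<\alpha<\alpha'.
\end{equation}
Since $p$ and $\alpha'$ may be taken arbitrarily close to $\alpha$, condition $\mathrm H(\alpha)$ then follows from \eqref{eq:interp}.

Define $\theta$ by $c-\theta=c\alpha/\alpha'$. For a state $j$, with $\mu=\mu(j)$ and $w=w(j)$, put
\[
a=\Big\lceil\frac{\log^+(1/\mu)}{2c}\Big\rceil,\qquad n(j)=\Big\lceil\frac{\log w}{c-\theta}\Big\rceil+3\ \ge\ 2a+1 .
\]
The \emph{word of $j$} is $+^a\,j\,+^a$, padded on the right with letters $-$ to length $n(j)$. Each of its subwords has product at most $e^{4c}w$, so \eqref{eq:adm} holds with $A=4A_0$.

If \eqref{eq:weak} fails, choose states $j_k$, $k\ge1$, with $b_p(j_k)w(j_k)^{p-\alpha'}\ge4^k$. For each $k$ with $n(j_k)=n$, let $U_n$ be the word of $j_k$ with probability $2^{-k-1}$. With the remaining probability let $U_n$ be plain. By Lemma~\ref{l:env}, the resulting environment satisfies $\mathrm{GE}(\alpha)$.

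Fix $j=j_k$. The letters just before time $0$ are $+^a\,j\,+^a$ with probability at least $C^{-1}2^{-k}e^{-\alpha cn(j)}\ge C^{-1}2^{-k}w^{-\alpha'}$. On this event, the mean population entering state $j$ is at least $e^{2ca}$. Use $(\sum x_i)^p\ge\sum x_i^p$ at that step, and Jensen's inequality for the last $a$ steps. This gives
\[
\E_J\Lambda^p\ge e^{2ca}\,\E B(j)^p\,e^{2cap}\ge\max(1,1/\mu)^{1+p}(\mu+\mu^p)\,b_p(j)\ge(w/2)^p\,b_p(j).
\]
Hence $\E\Lambda^p\ge C^{-1}2^k$ for all $k$. So $\E\Lambda^p=\infty$ with $p<\alpha$, which contradicts (c).
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) for $\alpha<1$]
Suppose that $\mathrm H(\alpha)$ fails. Then there is $\epsilon>0$ such that for every $K$ some state $j$ has $\rho_j(T)<w^{-\epsilon}$, where $w=w(j)$ and $T=Kw^\epsilon$. The idea is to meet this state while the population is too small to realize its mean. The constants below do not depend on $K$, which is taken large. Put
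\[
m=\Big\lfloor\frac{\log T}{4c}\Big\rfloor,\qquad d=\Big\lceil\frac{2\log w}{c}\Big\rceil+3,\qquad r=\Big\lceil\frac md\Big\rceil .
\]
Then $d\le C_1\log w\le Dm$ for constants $C_1$ and $D$, with $D$ an integer. Let $L=2D+4$.

\emph{The environment.} A \emph{trap} is the letter $j$ followed by $d-1$ steering letters. If the excess is in $[-A_0,A_0]$ before a trap, it is there again at the end of the trap. In between, it stays in $[-A_1,A_0+\log w]$, where $A_1=A_0+c+|\log\inf_i\mu(i)|$.

For $Lm\le n\le4Lm$, let $U_n$ consist of $m$ steering letters, then $r$ traps, and then steering letters up to length $n$. The traps end by position $(D+2)m$, so at least $\max(d,m)$ letters follow them. Since $\log w\le cd/2$, the excess $e_t$ of the first $t$ letters satisfies
\[
-A_1\le e_t\le A_0+c(n-t)/2,\qquad 0\le t\le n.
\]
The subword occupying positions $s+1,\dots,t$ has $\log\pi(v)=c|v|+e_t-e_s$. Hence the requirements of Lemma~\ref{l:env} hold with $\theta=c/2$ and $A=A_0+A_1$.

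Carry out this construction along a sequence of values of $K$ growing so fast that the ranges $[Lm,4Lm]$ are disjoint. Use plain words for all other $n$. The resulting environment satisfies $\mathrm{GE}(\alpha)$.

\emph{The tail.} Fix one of these ranges and put $x=e^{2cLm}$. By \eqref{eq:basic} and \eqref{eq:env},
\begin{equation}\label{eq:z}
\P_J[\Lambda>x]\le C\min(1,z),\qquad z=e^{c\nu}/x .
\end{equation}
Thus $\{\nu<Lm\}$ contributes at most $Cmx^{-(1+\alpha)/2}$ to $\P[\Lambda>x]$, and $\{\nu>4Lm\}$ contributes at most $Cmx^{-2\alpha}$.

Now let $Lm\le\nu\le4Lm$. Call a litter \emph{oversized} if it is produced at the first letter of a trap in the current block and exceeds $T(1+\mu(j))$. Each trap begins after a prefix of length $t=m+id<2m$, where $0\le i<r$, and $e_t\le A_0$. The perpetuity seen from that time is at most
\[
\sum_{s=0}^te^{c(t-s)+e_t-e_s}+e^{ct+e_t}\sum_{k\ge1}e^{-c'k/2}\le Ce^{ct}.
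\]
By \eqref{eq:basic}, the mean number of individuals that can produce an oversized litter is at most $Ce^{2cm}$. Each does so with probability at most $1/T\le e^{-4cm}$. An oversized litter therefore occurs with conditional probability at most $Ce^{-2cm}$.

If none occurs, $\Lambda$ coincides with the process $\Lambda'$ in which oversized litters are deleted. In that process, the mean at the first letter of each trap is multiplied by a factor less than $w^{-\epsilon}$. For each $k$, either $|v_k|\le\nu-m$ or $v_k$ contains all $r$ traps. Also $w^{-\epsilon r}\le e^{-\epsilon m/C_1}$. Put $\lambda=\min(c/2,\epsilon/C_1)$. In both cases, the modified product of $v_k$ is at most $e^{A+c\nu-\lambda m}$. Summing the second bound in \eqref{eq:env} over $k$, with these modified products, gives $\E_J\Lambda'\le Cme^{c\nu-\lambda m}$. Together with \eqref{eq:z}, this yields
\[
\P_J[\Lambda>x]\le Cm\min\big(1,\ z,\ e^{-\lambda m}(1+z)\big)\le Cm\,z^\alpha e^{-\lambda m\min(\alpha,1-\alpha)} .
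\]
The last step follows by taking weighted geometric means, separately for $z\le1$ and $z>1$. So this range of $\nu$ contributes at most $Cm^3x^{-\alpha}e^{-\lambda m\min(\alpha,1-\alpha)}$.

Since $m=\log x/(2cL)$, the three contributions give $\P[\Lambda>x]\le x^{-\alpha-\lambda'}$ for some $\lambda'>0$, along a sequence $x\to\infty$. This contradicts (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:perp}}

\subsubsection{Upper Bound}

Since $p\ge2$, we have $\sum_n\Pi_n^{p-1}\le R^{p-1}$. Letting $N\to\infty$ in Lemma~\ref{l:mom} gives $\E_J\Lambda^p\le CR^p$. The first inequality in \eqref{eq:two} follows from Markov's inequality under $\P_J$.

\subsubsection{Lower Bound}

By monotonicity we may take $l=1$. From \eqref{eq:interp} and \eqref{eq:sec},
\begin{equation}\label{eq:sec2}
\E_JZ_n^2\le3b\,\Pi_nR_n .
\end{equation}
The next lemma is the matching upper bound on the survival probability. Its first step, inequality \eqref{eq:shape}, is a form of Kersting's lower bound on the shape function \cite[Lemma 1]{Ke}. We include a proof.

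\begin{lemma}\label{l:surv}
The probability $u_n=\P_J[Z_n>0]$ satisfies $u_n\le4\Pi_n/(\eta R_n)$.
\end{lemma}

\begin{proof}
Consider $k\ge1$ independent trials with success probability $u\in(0,1]$. Given at least one success, the index of the first success has a nonincreasing mass function, so its mean is at most $(k+1)/2$. The conditional mean number of successes is thus at least $1+(k-1)u/2$. This says that
\[
1-(1-u)^k\le\frac{ku}{1+(k-1)u/2}.
\]
The right side is concave in $k$. Put $a_n=\E_J(\xi_n-1)^+\le\E_J[\xi_n-1\mid\xi_n\ge1]$. Jensen's inequality given $\xi_n\ge1$ yields
\begin{equation}\label{eq:shape}
u_n=\E_J\big[1-(1-u_{n-1})^{\xi_n}\big]\le\frac{\mu_nu_{n-1}}{1+a_nu_{n-1}/2}.
\end{equation}
Iterating from $u_0=1$ gives $\Pi_n/u_n\ge1+\frac12\sum_{k=1}^n\Pi_{k-1}a_k$.

Next, $\P_J[\xi_k=0]=1-\mu_k+a_k$ and $\P_J[\xi_k\ge2]\le a_k$, so $\eta\le1-\mu_k+2a_k$. Multiply by $\Pi_{k-1}$ and sum over $k\le n$. The terms $\Pi_{k-1}-\Pi_k$ telescope, and we get
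\[
\eta R_n\le\eta R_{n-1}+\Pi_n\le1+2\sum_{k=1}^n\Pi_{k-1}a_k\le4\Pi_n/u_n .\qedhere
\]
\end{proof}

The main estimate holds in every fixed environment.

\begin{lemma}\label{l:quench}
There are $N_0\ge2$ and $C$, depending only on $\eta$ and $b$, such that
\[
\P_J\big[\Lambda^{(N)}>\eta R_N/16\big]\ge\frac1{C\log N},\qquad N\ge N_0 .
\]
\end{lemma}

\begin{proof}
Start the process at time $-N$. Say that it \emph{restarts} at time $-n$ if $n=N$, or if the preceding generation has no offspring. Let $q_n$ be the $\P_J$-probability of a restart at time $-n$. Decomposing at the last restart gives
\begin{equation}\label{eq:last}
\P_J[\Lambda^{(N)}>z]=\sum_{n=0}^Nq_n\,\P_J[Z_n>z],\qquad z\ge0 .
\end{equation}
The population at any time $-m$, $0\le m\le N$, is positive. The same decomposition at time $-m$, with Lemma~\ref{l:surv} applied in the shifted environment, therefore gives
\begin{equation}\label{eq:one}
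1\le\frac4\eta\sum_{n=m}^N\frac{q_n\Pi_n}{\Pi_m+\dots+\Pi_n}.
\end{equation}

Let $n_0$ be the least index with $R_{n_0}\ge R_N/2$, so that also $\sum_{m=n_0}^N\Pi_m\ge R_N/2$. Put $t_n=\Pi_n/R_N$. Comparison with an integral shows that
\[
\sum_{m=n_0}^n\frac{\Pi_m}{\Pi_m+\dots+\Pi_n}\le1+\log\frac1{t_n}.
\]
Multiplying \eqref{eq:one} by $t_m$ and summing over $n_0\le m\le N$, we obtain
\[
\frac\eta8\le\sum_{n=n_0}^Nq_nt_n\Big(1+\log\frac1{t_n}\Big).
\]
The terms with $t_n\le N^{-2}$ add up to at most $(N+1)N^{-2}(1+2\log N)$, which is at most $\eta/16$ for $N\ge N_0$. Hence
\begin{equation}\label{eq:qt}
\sum_{n=n_0}^Nq_nt_n\ge\frac{\eta}{16(1+2\log N)} .
\end{equation}

Let $z=\eta R_N/16$ and $n_0\le n\le N$. Lemma~\ref{l:surv} gives $\E_J[Z_n;Z_n\le z]\le zu_n\le\Pi_n/2$. By the Cauchy-Schwarz inequality and \eqref{eq:sec2},
\[
\P_J[Z_n>z]\ge\frac{(\Pi_n/2)^2}{3b\,\Pi_nR_n}\ge\frac{t_n}{12b}.
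\]
Insert this into \eqref{eq:last} and use \eqref{eq:qt}.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:two}]
It remains to control the length of the window, and only here do we use stationarity. Write $F(x)=\P[R>x]$. Let $y\ge N_0$ be an integer and put $N=y^2$. Since $\sum_{k>n}\Pi_k=(1-1/R^{(n)})\sum_{k\ge n}\Pi_k$, we have
\[
\sum_{k\ge N}\Pi_k=R\prod_{n=0}^{N-1}\Big(1-\frac1{R^{(n)}}\Big).
\]
If $R^{(n)}\le y$ for at least $y$ indices $n<N$, the product is at most $1/2$, and so $R_N\ge R/2$. Otherwise more than $N-y$ of these indices have $R^{(n)}>y$. By Markov's inequality, the latter event has probability at most $F(y)/(1-1/y)$. Lemma~\ref{l:quench} now gives, for all $t>0$,
\[
F(t)\le\frac{F(y)}{1-1/y}+C\log y\ \P[\Lambda>\eta t/32].
\]

Fix an integer $t_0\ge\max(N_0,(32/\eta)^2)$, and apply this successively with $t=t_k:=t_0^{2^k}$ and $y=t_{k+1}$. The product $\prod_{k\ge1}(1-1/t_k)^{-1}$ is at most $2$, and $F(t_k)\to0$ by stability. Therefore
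\[
F(t_0)\le C\,\E\sum_{k\ge0}\log t_k\,\mathbf 1\{\Lambda>\eta t_k/32\}.
\]
Each nonzero term has $t_k\le\Lambda^2$, and $\log t_k$ doubles with $k$. The sum is thus at most $4\log\Lambda\,\mathbf 1\{\Lambda>\eta t_0/32\}$. Taking $t_0=\lceil C_2x\rceil$ with a large constant $C_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
If $R$ has exponent $\alpha$, the first inequality in \eqref{eq:two} gives $\P[\Lambda>x]\le Cx^{-s}\E R^s$ for all $s<\alpha$. So under either hypothesis in (i), $\P[\Lambda>x]\le x^{-\alpha+o(1)}$ and $\log\Lambda$ has all moments. By H\"older's inequality and \eqref{eq:two},
\begin{equation}\label{eq:hol}
F(Cx)\le C\,\E[\log\Lambda;\Lambda>x]\le C_\epsilon\,\P[\Lambda>x]^{1-\epsilon},\qquad 0<\epsilon<1 .
\end{equation}
If $R$ has exponent $\alpha$, this is the required lower bound on the tail of $\Lambda$.

If $\Lambda$ has exponent $\alpha$, then \eqref{eq:hol} gives $F(x)\le x^{-\alpha+o(1)}$. For $0<\delta<1$ and $s<\alpha$, split the first expectation in \eqref{eq:two} at $R=x^{1-\delta}$ to get
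\[
\P[\Lambda>x]\le CF(x^{1-\delta})+Cx^{-s-\delta(p-s)}\E R^s .
\]
For $s$ close to $\alpha$, the last term is negligible compared with the left side. Hence $F(x^{1-\delta})\ge x^{-\alpha+o(1)}$, and letting $\delta\downarrow0$ proves (i).

In (ii), the upper bound follows from \eqref{eq:two} and Karamata's theorem. For the lower bound, \eqref{eq:two} and the second inequality in \eqref{eq:hol}, applied at $x^2$, give
\[
F(Cx)\le2C\log x\ \P[\Lambda>x]+C\,\E[\log\Lambda;\Lambda>x^2]\le2C\log x\ \P[\Lambda>x]+x^{-2\alpha+o(1)} .
\]
Regular variation of $F$ finishes the proof.
\end{proof}

\subsection{Proofs of the Sharpness Claims}\label{ss:ex}

In Example~\ref{ex}, let $\sigma$ be the least $n\ge1$ with $J_{-n}=2$. Then $\P[\sigma=n]=n^{-\alpha-1}/\E G$ and $R=\sigma+R'$, where $R'=\sum_{i\ge1}2^{-i}G_i$ is formed from the earlier gaps. The variable $R'$ is independent of $\sigma$ and has all moments of order less than $\alpha+1$. Hence $\P[R>x]\sim Cx^{-\alpha}$. Also, $\E_J\Lambda\le\E_J\Lambda^{(\sigma-1)}+R'$. In case (c), $\Lambda^{(\sigma-1)}=1$, so $\E\Lambda<\infty$ and the claim follows.

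In case (a), Theorem~\ref{th:perp} gives the exponent and the lower bound. By \eqref{eq:last}, $\E_J\Lambda^{(\sigma-1)}$ is the mean number of restarts during $\sigma$ consecutive times in the constant environment $1$. The time between restarts exceeds $k$ with probability at least $1/(k+1)$, by the Cauchy-Schwarz inequality. Wald's identity for these times truncated at $\sigma$ gives $\E_J\Lambda^{(\sigma-1)}\le2\sigma/\log(1+\sigma)$. Further, \eqref{eq:sec2} and \eqref{eq:last} give $\E_J\Lambda^2\le3bR\,\E_J\Lambda$. Thus
\[
\P_J[\Lambda>x]\le C\Big(\frac{\sigma}{\log(1+\sigma)}+R'\Big)\min\Big(\frac1x,\frac{\sigma+R'}{x^2}\Big).
\]
For $1<\alpha<2$, the terms involving $R'$ have expectation $O(x^{-2})$, and the remaining term has expectation $O(x^{-\alpha}/\log x)$.

In case (b), for $1\le n<\sigma$ we have $u_n=u_{n-1}-u_{n-1}^{1+\beta}/2$. This implies $u_n^{-\beta}\ge u_{n-1}^{-\beta}+\beta/2$, so $u_n\le Cn^{-1/\beta}$. Therefore
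\[
\P_J[\Lambda>x]\le\sum_{n<\sigma}\min(u_n,1/x)+\frac{R'}x\le\frac{C\min(\sigma,x^\beta)+R'}{x}.
\]
The expectation of the right side is $O(x^{\beta(1-\alpha)-1})$, as claimed.

Finally, under the hypotheses of Theorem~\ref{th:perp}, apply \eqref{eq:sec2} and the Paley-Zygmund inequality at an index where $\Pi_n=M$. This gives $\P_J[\Lambda>M/2]\ge M/(12bR)$, and so
\[
\P[\Lambda>x/2]\ge\frac{\P[M>x]-\P[R>Kx]}{12bK}.
\]
If both tails are of order $x^{-\alpha}$, a large fixed $K$ gives $\P[\Lambda>x]\ge C^{-1}x^{-\alpha}$. \qed

\end{document}
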